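\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Limb}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Doubled posets and Schur $Q$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Stembridge conjectured that the enriched weight enumerator of a labeled poset is Schur $Q$-positive whenever it is symmetric. We prove this for naturally labeled series-parallel posets, by determining exactly which of them have a symmetric enumerator. The answer rests on a \emph{doubling} operation, which joins two copies of a poset by one edge and replaces the enumerator by half of its square. Doubling also shows that every poset whose Hasse diagram is a tree is a convex subposet of a tree with symmetric enumerator, so symmetry cannot be described by forbidden convex subposets. We do not settle the conjecture for arbitrary labeled posets.
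\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:introduction}

Two of the main families of symmetric functions are generating functions for maps on labeled posets. Skew Schur functions enumerate the $P$-partitions \cite{Sta72} of skew diagrams, and Schur $Q$-functions, which govern the projective representations of symmetric groups \cite{Ste89}, enumerate the enriched $P$-partitions \cite{Ste97} of shifted diagrams. For a general labeled poset both enumerators are only quasisymmetric. It is natural to ask when they are symmetric, and whether symmetry brings positivity with it.

For ordinary $P$-partitions, Stanley \cite{Sta72} conjectured that skew diagrams are the only posets with a symmetric enumerator. This predicts that symmetry implies Schur positivity, and also that symmetry passes to convex subposets. For enriched $P$-partitions there are small symmetric examples other than shifted diagrams, and Stembridge \cite{Ste97} conjectured the positivity statement alone: a symmetric enriched enumerator is a nonnegative combination of Schur $Q$-functions.

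We first show that the exceptions are plentiful. Choose an element of a labeled poset whose label is smaller than the labels of its neighbors, and join this element to its counterpart in a second copy of the poset. The enumerator of the resulting \emph{double} is half the square of the original enumerator. The simplest instance is the classical relation $q_1^2=2q_2$, and identities of this kind for ribbons appear in the work of Barekat and van Willigenburg \cite{BvW09}. Since the operation can be repeated, it produces symmetric trees with vertices of arbitrarily large degree. We prove that every tree occurs as a convex subposet of a tree whose enumerator is a multiple of a power of $q_1$. In particular, enriched symmetry does not pass to convex subposets.

Our main result is a converse for naturally labeled series-parallel posets, a class that contains all naturally labeled rooted forests. Such a poset has a symmetric enriched enumerator if and only if each of its components is a chain, a chain with two minimal elements placed beneath it, or an iterated double of a hook. Stembridge's conjecture for this class follows.

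The proof begins by removing a least element and applying unique factorization, as Hasebe and Tsujie \cite{HT17} do for the ordinary enumerators of rooted trees. The difficulty is to decide which collections of symmetric posets can be placed above a common root. We use two constraints. The number of maximal elements must be a specific power of two, and a commutation relation between two operators on symmetric functions yields an exact identity among certain rational functions attached to the subtrees.

We also show that a connected poset can have the same enriched enumerator as a disconnected one, giving an infinite family of examples. For ordinary enumerators this is a question of McNamara and Ward \cite{MW14}, and Liu and Weselcouch \cite{LW21} proved that it cannot happen for natural labelings.

These results fall short of the full conjecture. We prove it only for the class above, and in Section~\ref{sec:sp-positive} we give an example showing that our classification does not extend unchanged to all naturally labeled posets.

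%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enriched enumerators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:enriched}

Section~\ref{sec:enriched-def} recalls enriched partitions and restates their definition as a rule for signs. Section~\ref{sec:enriched-Q} collects the published results that we use and states the conjecture. Section~\ref{sec:enriched-valley} describes a family of labelings of a tree that all have the same enumerator.

\subsection{Enriched partitions}
\label{sec:enriched-def}

A \emph{labeled poset} is a finite poset $P$ with an injective map $\gamma:P\to\mathbb{Z}$. The labeling is \emph{natural} if $p<p'$ implies $\gamma(p)<\gamma(p')$. We write $p\lessdot p'$ when $p'$ covers $p$, and in this case we call the two elements \emph{neighbors}. Order the nonzero integers by
\[ -1 \prec +1 \prec -2 \prec +2 \prec \cdots . \]

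\begin{definition}[\cite{Ste97}]
  An \emph{enriched partition} of $P$ is a map $f$ from $P$ to the nonzero integers such that, whenever $p<p'$,
  \begin{enumerate}[label=(\roman*)]
  \item $f(p)\preceq f(p')$;
  \item if $f(p)=f(p')>0$, then $\gamma(p)<\gamma(p')$;
  \item if $f(p)=f(p')<0$, then $\gamma(p)>\gamma(p')$.
  \end{enumerate}
  The \emph{enriched enumerator} of $P$ is
  \begin{equation}
    \Delta(P)=\sum_f\prod_{p\in P}x_{|f(p)|}.
  \end{equation}
  We say that $P$ is \emph{symmetric} if $\Delta(P)$ is a symmetric function.
\end{definition}

For example, a single element has enumerator $q_1=2(x_1+x_2+\cdots)$. More generally, we write $q_n$ for the enumerator of the naturally labeled chain with $n$ elements. The enumerator $\Delta(P)$ is always a nonzero quasisymmetric function, and the enumerator of a disjoint union is the product of the enumerators.

If $f$ is an enriched partition, then $g=|f|$ is an order-preserving map to the positive integers. Call a cover $p\lessdot p'$ \emph{tied} if $g(p)=g(p')$. Each tied cover fixes the sign of its endpoint with the larger label, in the following way.

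\begin{lemma}
  Let $g$ be an order-preserving map from $P$ to the positive integers. A choice of signs makes $g$ an enriched partition if and only if, for every tied cover $p\lessdot p'$, the sign of $p'$ is $+$ when $\gamma(p)<\gamma(p')$, and the sign of $p$ is $-$ when $\gamma(p)>\gamma(p')$.
  \label{lem:signs}
\end{lemma}

\begin{proof}
  By transitivity it is enough to impose (i)--(iii) on covers. A cover that is not tied imposes no condition. On a tied cover, the permitted signs for $(p,p')$ are $(-,+)$ and $(+,+)$ if $\gamma(p)<\gamma(p')$, and they are $(-,+)$ and $(-,-)$ otherwise.
\end{proof}

Thus $\Delta(P)$ depends on the labeling only through comparisons between neighbors. In particular, all natural labelings of $P$ give the same enumerator.

\subsection{Schur $Q$-functions}
\label{sec:enriched-Q}

Let $Q_\lambda$ be the Schur $Q$-function of a strict partition $\lambda$, so that $Q_{(n)}=q_n$. A symmetric function is \emph{$Q$-positive} if it is a linear combination of the $Q_\lambda$ with nonnegative coefficients. We use the following facts.

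\begin{theorem}[\cite{Ste89,Ste97}]
  \hfill
  \begin{enumerate}[label=(\roman*)]
  \item We have $\Delta(P)=\sum_w\Delta(w)$, where $w$ runs over the linear extensions of $P$, regarded as labeled chains.
  \item A shifted skew diagram $\lambda/\mu$, with labels increasing along rows and decreasing down columns, has enumerator the skew Schur $Q$-function $Q_{\lambda/\mu}$.
  \item Skew Schur $Q$-functions and products of Schur $Q$-functions are $Q$-positive.
  \end{enumerate}
  \label{thm:known}
\end{theorem}

\begin{conjecture}[\cite{Ste97}]
  If $P$ is a symmetric labeled poset, then $\Delta(P)$ is $Q$-positive.
  \label{conj:stembridge}
\end{conjecture}

Let $\QSym$ be the algebra of quasisymmetric functions over $\mathbb{Q}$. Malvenuto and Reutenauer \cite{MR95} proved that $\QSym$ is a polynomial ring over its subalgebra of symmetric functions. In a polynomial ring over a domain, every factor of a nonzero constant is a constant. This gives the following.

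\begin{proposition}[\cite{MR95}]
  If a product of nonzero quasisymmetric functions is symmetric, then so is each factor. In particular, a labeled poset is symmetric if and only if all of its connected components are.
  \label{prop:factors}
\end{proposition}

We also need two operators. For $G\in\QSym$ and a new variable $x$, set
\begin{equation}
  G^+=G(x,x_1,x_2,\ldots)\in\QSym[x], \qquad \partial G=\tfrac12\,[x^1]\,G^+ .
\end{equation}
For example, $q_1^+=q_1+2x$ and $\partial q_1=1$. The map $G\mapsto G^+$ is a ring homomorphism that reduces to the identity at $x=0$, so $\partial$ is a derivation. We extend $\partial$ to polynomials and Laurent series in $x^{\pm1}$ by letting it act on coefficients. Note that $\Delta(P)^+$ enumerates enriched partitions that may also use two new smallest values $-0\prec+0$, each of weight $x$.

\begin{lemma}
  If $G$ is symmetric, then $\partial G$ is symmetric and $\partial(G^+)=(\partial G)^+$.
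  \label{lem:commute}
\end{lemma}

\begin{proof}
  The first statement is clear. The two sides of the identity are half the coefficient of $y^1$ in $G(x,y,x_1,x_2,\ldots)$ and in $G(y,x,x_1,x_2,\ldots)$, respectively.
\end{proof}

\subsection{Valley labelings}
\label{sec:enriched-valley}

By a \emph{tree} we mean a poset whose Hasse diagram is a tree. It is \emph{rooted} if it has a least element.

\begin{definition}
  An element of a labeled poset is a \emph{valley} if its label is smaller than the labels of all its neighbors. A \emph{valley labeling} of a tree, \emph{based at $r$}, is a labeling that increases along every path leading away from $r$ in the Hasse diagram.
\end{definition}

For example, a natural labeling of a rooted tree is a valley labeling based at the root. Every tree has a valley labeling based at any prescribed element.

\begin{proposition}
  For any valley labeling of a tree $T$, we have
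  \begin{equation}
    \Delta(T)=\sum_g 2^{|T|-\tau(g)}\prod_{p\in T}x_{g(p)},
    \label{e:valley}
  \end{equation}
  where $g$ runs over order-preserving maps to the positive integers and $\tau(g)$ is the number of tied covers. In particular, all valley labelings of $T$ have the same enumerator.
  \label{prop:valley}
\end{proposition}

\begin{proof}
  Each element has at most one neighbor with a smaller label. By Lemma~\ref{lem:signs}, the tied covers therefore fix the signs of $\tau(g)$ distinct elements, and all other signs are free.
\end{proof}

For $n\geq3$, the \emph{fork} with $n$ elements consists of two incomparable elements placed below a chain with $n-2$ elements. For $1\leq a\leq b$, the \emph{hook} $B(a,b)$ consists of one element placed below two disjoint chains, with $a$ and $b$ elements. We label both naturally.

\begin{corollary}
  Chains, forks, and hooks, naturally labeled, are symmetric and have $Q$-positive enumerators.
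  \label{cor:seeds}
\end{corollary}

\begin{proof}
  A chain has enumerator $q_n$. Both linear extensions of a fork are chains with valley labelings, so a fork has enumerator $2q_n$. For a hook, Proposition~\ref{prop:valley} lets us use the valley labeling based at the top of one of its two chains. This is a hook Young diagram with labels increasing along its row and decreasing down its column. Every Young diagram is a shifted skew diagram, so Theorem~\ref{thm:known} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Doubled posets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:double}

We define doubling in Section~\ref{sec:double-def} and apply it to hooks in Section~\ref{sec:double-hooks}. In Section~\ref{sec:double-universal} we embed an arbitrary tree in a symmetric one. Section~\ref{sec:double-connected} gives a variant of the construction that compares connected posets with disconnected ones.

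\subsection{The double of a labeled poset}
\label{sec:double-def}

\begin{definition}
  Let $r$ be a valley of a labeled poset $P$. Take two copies $P_1,P_2$ of $P$, with the labels of $P_2$ shifted to exceed those of $P_1$, and let $r_1,r_2$ be the two copies of $r$. The \emph{double of $P$ at $r$}, denoted by $D(P,r)$, is obtained from their disjoint union by adding the cover $r_1\lessdot r_2$.
\end{definition}

For example, the double of a single element is a chain with two elements, and the double of that chain at its least element is the hook $B(1,2)$.

\begin{theorem}
  For every valley $r$ of a labeled poset $P$, we have
  \begin{equation}
    \Delta(D(P,r))=\tfrac12\,\Delta(P)^2 .
  \end{equation}
  In particular, $D(P,r)$ is symmetric if and only if $P$ is, and doubling preserves $Q$-positivity.
  \label{thm:double}
\end{theorem}

\begin{proof}
  Let $w_i$ be the total weight of the enriched partitions $f$ of $P$ with $|f(r)|=i$. Since $r$ is a valley, Lemma~\ref{lem:signs} places no condition on its sign. Hence those with $f(r)=+i$ have total weight $w_i/2$.

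  The covers of $D(P,r)$ are those of the two copies together with $r_1\lessdot r_2$. By Lemma~\ref{lem:signs}, a pair $(f_1,f_2)$ of enriched partitions of $P$ defines an enriched partition of $D(P,r)$ exactly when $|f_1(r)|<|f_2(r)|$, or when $|f_1(r)|=|f_2(r)|$ and $f_2(r)>0$. Therefore
  \[ \Delta(D(P,r))=\sum_{i<j}w_iw_j+\frac12\sum_iw_i^2=\frac12\Big(\sum_iw_i\Big)^2 . \]
  The remaining statements follow from Proposition~\ref{prop:factors} and Theorem~\ref{thm:known}(iii).
\end{proof}

\subsection{Doubled hooks}
\label{sec:double-hooks}

The \emph{limbs} of a rooted tree $T$ are the components that remain when its root is deleted. We write $\Limb(T)$ for the multiset of limbs. Doubling a naturally labeled rooted tree $T$ at its root gives another naturally labeled rooted tree, whose limbs are those of $T$ together with $T$ itself.

\begin{definition}
  For $1\leq a\leq b$ and $e\geq0$, the \emph{doubled hook} $B_e(a,b)$ is the tree obtained from the hook $B(a,b)$ by doubling $e$ times at the root. We call $a$ and $b$ its \emph{leg lengths}.
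\end{definition}

Thus $B_0(a,b)=B(a,b)$, and the limbs of $B_e(a,b)$ are a chain with $a$ elements, a chain with $b$ elements, and the trees $B_0(a,b),\ldots,B_{e-1}(a,b)$. It has $e+2$ limbs, $2^{e+1}$ maximal elements, and $2^e(a+b+1)$ elements in all. See Figure~\ref{fig:doubled}.

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[scale=0.6]
      \draw (-0.5,1)--(0,0)--(0.5,1);
      \foreach \u/\v in {0/0,-0.5/1,0.5/1} \fill (\u,\v) circle (3pt);
      \begin{scope}[xshift=4cm]
        \draw (-1,1)--(0,0)--(0,1);
        \draw (0,0)--(1,1);
        \draw (0.5,2)--(1,1)--(1.5,2);
        \foreach \u/\v in {0/0,-1/1,0/1,1/1,0.5/2,1.5/2} \fill (\u,\v) circle (3pt);
      \end{scope}
      \begin{scope}[xshift=9cm]
        \draw (-1,1)--(0,0)--(0,1);
        \draw (0,0)--(1,1);
        \draw (0.5,2)--(1,1)--(1.5,2);
        \draw (0,0)--(3.5,1);
        \draw (2.5,2)--(3.5,1)--(3.5,2);
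        \draw (3.5,1)--(4.5,2);
        \draw (4,3)--(4.5,2)--(5,3);
        \foreach \u/\v in {0/0,-1/1,0/1,1/1,0.5/2,1.5/2,3.5/1,2.5/2,3.5/2,4.5/2,4/3,5/3}
          \fill (\u,\v) circle (3pt);
      \end{scope}
    \end{tikzpicture}
    \caption{\label{fig:doubled}The doubled hooks $B_0(1,1)$, $B_1(1,1)$, and $B_2(1,1)$.}
  \end{center}
\end{figure}

Corollary~\ref{cor:seeds} and Theorem~\ref{thm:double} give the following.

\begin{corollary}
  Every doubled hook is symmetric, with $Q$-positive enumerator
  \begin{equation}
    \Delta(B_e(a,b))=2^{1-2^e}\,\Delta(B(a,b))^{2^e}.
  \end{equation}
  \label{cor:hooks}
\end{corollary}

For example,
\[ \Delta(B_1(1,1))=\tfrac12\big(Q_{(3)}+Q_{(2,1)}\big)^2=Q_{(6)}+3Q_{(5,1)}+5Q_{(4,2)}+Q_{(3,2,1)} . \]

\subsection{Every tree occurs in a symmetric tree}
\label{sec:double-universal}

By Proposition~\ref{prop:valley}, we may move the valley of a tree before each doubling. This lets the tree grow in any direction.

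\begin{theorem}
  Let $T$ be a tree with $n$ elements, and let $N=2^{n-1}$. Then $T$ is a convex subposet of a tree $\widehat T$ with $N$ elements, all of whose valley labelings have enumerator
  \begin{equation}
    \Delta(\widehat T)=2^{1-N}q_1^N .
    \label{e:universal}
  \end{equation}
  \label{thm:universal}
\end{theorem}

\begin{proof}
  A connected subgraph of the Hasse diagram of a tree is a convex subposet, so it is enough to embed the directed Hasse diagram of $T$ in that of $\widehat T$. We use induction on $n$, taking $\widehat T=T$ when $n=1$.

  For $n>1$, let $v$ be an element of $T$ with only one neighbor $r$, and let $S=T\setminus\{v\}$. Give $\widehat S$ a valley labeling based at $r$, and set $\widehat T=D(\widehat S,r)$. This is a tree with a valley labeling based at $r_1$, so \eqref{e:universal} follows from Theorem~\ref{thm:double} and Proposition~\ref{prop:valley}. If $r\lessdot v$, then $T$ is embedded as the first copy of $S$ together with $r_2$. If $v\lessdot r$, then it is embedded as the second copy of $S$ together with $r_1$.
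\end{proof}

A valley labeling of $\widehat T$ based at an element of $T$ restricts to a valley labeling of $T$ based at that element. So every tree with a valley labeling occurs, with the same comparisons between neighbors, inside a symmetric tree. Such a tree need not be symmetric itself. For example, a root covered by three maximal elements, naturally labeled, fails Lemma~\ref{lem:cone}(ii) below, although it is a convex subposet of $B_1(1,1)$. Consequently the symmetric posets cannot be characterized by forbidden convex subposets.

\subsection{Connected and disconnected posets}
\label{sec:double-connected}

There is a second form of doubling, in which the new half carries the smaller labels and only its enumerator matters.

\begin{proposition}
  Let $R$ be a labeled poset with a least element $r$ that has the smallest label, and let $S$ be a labeled poset with $\Delta(S)=c\,\Delta(R)$ for some $c\in\mathbb{Q}$. Form $P$ from the disjoint union of $R$ and $S$ by placing $r$ below every element of $S$, and shift the labels of $S$ to lie below $\gamma(r)$. Then
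  \begin{equation}
    \Delta(P)=\tfrac{c}{2}\,\Delta(R)^2 .
  \end{equation}
  \label{prop:low}
\end{proposition}

\begin{proof}
  Put $G=\Delta(R)$, and let $M$ enumerate the enriched partitions of $R\setminus\{r\}$ that may use the new value $+0$ but not $-0$. Giving $r$ either of the values $\pm0$ shows that $G^+-G=2xM$.

  Now consider $P$. If $r$ has value $-0$, then $S$ may use both new values, and if $r$ has value $+0$, then $S$ may use neither. Hence
  \[ \Delta(P)^+-\Delta(P)=xM\,(cG^++cG)=\tfrac{c}{2}\big((G^+)^2-G^2\big). \]
  So the quasisymmetric function $\Delta(P)-\frac c2G^2$ does not depend on its first variable. It is homogeneous of positive degree, and therefore zero.
\end{proof}

For example, let $R$ be the chain and $S$ the fork with $n\geq3$ elements, so that $c=2$. Then $P$ is a connected poset with enumerator $q_n^2$, the same as that of two disjoint chains.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
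\section{Consequences of symmetry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:necessary}

From now on, all posets are naturally labeled. We derive three necessary conditions for symmetry. Section~\ref{sec:necessary-sums} treats ordinal sums whose lower summand has at least two elements, Section~\ref{sec:necessary-cone} treats posets with a least element, and Section~\ref{sec:necessary-identity} gives a finer condition for rooted trees.

\subsection{Ordinal sums}
\label{sec:necessary-sums}

The \emph{ordinal sum} $R\oplus S$ is obtained by placing every element of $R$ below every element of $S$. A linear extension $w_1\cdots w_n$ has a \emph{peak} at position $j$, where $1<j<n$, if $\gamma(w_{j-1})<\gamma(w_j)>\gamma(w_{j+1})$.

\begin{lemma}
  If $P$ is symmetric and has $n$ elements, then the number of linear extensions with a peak at position $j$ is the same for all $1<j<n$.
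  \label{lem:peaks}
\end{lemma}

\begin{proof}
  Consider the monomial in $x_1,\ldots,x_{n-2}$ in which $x_{j-1}$ has exponent $3$ and every other variable has exponent $1$. On a linear extension $w$, this monomial comes from a single order-preserving map, whose tied covers are $w_{j-1}\lessdot w_j$ and $w_j\lessdot w_{j+1}$. If $j$ is a peak, then Lemma~\ref{lem:signs} requires $w_j$ to have both signs, and the coefficient of the monomial in $\Delta(w)$ is $0$. Otherwise the signs of two distinct elements are fixed, and the coefficient is $2^{n-2}$.

  By Theorem~\ref{thm:known}(i), the coefficient in $\Delta(P)$ is $2^{n-2}$ times the number of linear extensions with no peak at $j$. By symmetry, this coefficient does not depend on $j$.
\end{proof}

\begin{proposition}
  If $P=R\oplus S$ is symmetric, where $|R|\geq2$ and $|S|\geq1$, then $P$ is a chain or a fork.
  \label{prop:sums}
\end{proposition}

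\begin{proof}
  In every linear extension the label increases from position $|R|$ to position $|R|+1$, so there is no peak at position $|R|$. By Lemma~\ref{lem:peaks}, no linear extension has a peak anywhere.

  List the elements as $p_1,\ldots,p_n$ in order of increasing label. This is a linear extension. If $p_j$ and $p_{j+1}$ were incomparable for some $j\geq2$, then exchanging them would create a peak. Hence $p_2<p_3<\cdots<p_n$. If $p_1$ were not below $p_3$, then $p_2p_3p_1p_4\cdots p_n$ would be a linear extension with a peak. Hence $p_1<p_3$, and $P$ is a chain or a fork.
\end{proof}

\subsection{Posets with a least element}
\label{sec:necessary-cone}

Let $\ell(P)$ denote the number of maximal elements of $P$.

\begin{lemma}
  Let $P$ have a least element $r$, covered by $d$ elements. Then $\partial\Delta(P)=\Delta(P\setminus\{r\})$. If $P$ is symmetric and $d\geq1$, then
  \begin{enumerate}[label=(\roman*)]
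  \item every component of $P\setminus\{r\}$ is symmetric;
  \item $\ell(P)=2^{d-1}$.
  \end{enumerate}
  \label{lem:cone}
\end{lemma}

\begin{proof}
  If exactly one element has value $\pm0$, then that element is $r$, its sign is free, and it imposes no condition on the other elements. This gives the formula for $\partial\Delta(P)$, and (i) follows from Lemma~\ref{lem:commute} and Proposition~\ref{prop:factors}.

  For (ii), let $n=|P|$. Since the labeling is natural, the free signs in Lemma~\ref{lem:signs} are those of the elements that are minimal in their fiber of $g$. The monomial $x_1^{n-1}x_2$ comes from one map $g$ for each maximal element, and each such map has two free signs. The monomial $x_1x_2^{n-1}$ comes from a single map, which has $d+1$ free signs. By symmetry, $4\ell(P)=2^{d+1}$.
\end{proof}

For example, the root of $B_e(a,b)$ is covered by $e+2$ elements, and $\ell(B_e(a,b))=2^{e+1}$.

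\subsection{An identity for rooted trees}
\label{sec:necessary-identity}

Lemma~\ref{lem:cone}(ii) says nothing about leg lengths. To detect them, we associate to each rooted tree $T$ the polynomial
\begin{equation}
  A_T=\tfrac12\big(\Delta(T)^++\Delta(T)\big)\in\QSym[x].
\end{equation}

\begin{lemma}
  For every rooted tree $T$, we have
  \begin{equation}
    \Delta(T)^+-\Delta(T)=2x\prod_{C\in\Limb(T)}A_C .
    \label{e:recursion}
  \end{equation}
  In particular, $A_T$ is monic of degree $|T|$ in $x$.
  \label{lem:recursion}
\end{lemma}

\begin{proof}
  Apply \eqref{e:valley} with the extra value $0$. The left side of \eqref{e:recursion} is the sum over maps that send the root to $0$, and the root contributes $2x$. A limb $C$ contributes $\Delta(C)$ when its own root is not sent to $0$. Otherwise its cover to the root of $T$ is tied, and it contributes $\frac12(\Delta(C)^+-\Delta(C))$. These two contributions add to $A_C$. Finally, $A_T=\Delta(T)+x\prod_CA_C$ is monic of degree $|T|$ by induction.
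\end{proof}

Put $z=1/x$. Since $A_T$ is monic, it is invertible in the ring of Laurent series $\QSym((z))$. Define
\begin{equation}
  t_T=\frac{\Delta(T)}{A_T}=\Delta(T)\,z^{|T|}+\text{higher powers of }z, \qquad s_T=1-t_T .
  \label{e:t}
\end{equation}
Then $\Delta(T)=A_T(1-s_T)$ and $\Delta(T)^+=A_T(1+s_T)$. For a finite multiset $\cC$ of rooted trees, set
\begin{equation}
  E(\cC)=\frac12\Big(\prod_{C\in\cC}(1+s_C)+\prod_{C\in\cC}(1-s_C)\Big),\qquad
  O(\cC)=\frac12\Big(\prod_{C\in\cC}(1+s_C)-\prod_{C\in\cC}(1-s_C)\Big).
  \label{e:EO}
\end{equation}
These are the sums of the even and of the odd elementary symmetric polynomials in the $s_C$. In particular, $E(\cC)=1$ when $|\cC|\leq1$, and
\begin{equation}
  O(\cC\cup\{C\})=O(\cC)+s_C\,E(\cC).
  \label{e:telescope}
\end{equation}

\begin{theorem}
  If the rooted tree $T$ is symmetric, then
  \begin{equation}
    O(\Limb(T))=\sum_{C\in\Limb(T)}s_C\,E(\Limb(C)).
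    \label{e:identity}
  \end{equation}
  \label{thm:identity}
\end{theorem}

\begin{proof}
  Write $H=\Delta(T)$ and $\Pi=\prod_CA_C$, with all products taken over $\Limb(T)$. By Lemmas~\ref{lem:cone} and~\ref{lem:commute},
  \[ \partial H=\prod_C\Delta(C)=\Pi\prod_C(1-s_C), \qquad \partial(H^+)=\prod_C\Delta(C)^+=\Pi\prod_C(1+s_C). \]
  Take half the sum and half the difference of these equations. Using \eqref{e:recursion} for the difference, we obtain
  \begin{equation}
    \partial A_T=\Pi\,E(\Limb(T)), \qquad x\,\partial\Pi=\Pi\,O(\Limb(T)).
    \label{e:halves}
  \end{equation}
  By \eqref{e:recursion} again, $s_T=x\Pi/A_T$. Thus the first equation in \eqref{e:halves} becomes
  \begin{equation}
    \frac{x\,\partial A_T}{A_T}=s_T\,E(\Limb(T)).
    \label{e:log}
  \end{equation}
  Each limb of $T$ is symmetric by Lemma~\ref{lem:cone}(i), so \eqref{e:log} holds for the limbs as well. Since $\partial$ is a derivation, the second equation in \eqref{e:halves} now gives
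  \[ O(\Limb(T))=\sum_C\frac{x\,\partial A_C}{A_C}=\sum_Cs_C\,E(\Limb(C)). \qedhere \]
\end{proof}

For example, let $s$ be the series attached to a single element and $s'$ the one attached to $B(1,1)$. For $T=B_1(1,1)$, both sides of \eqref{e:identity} equal $2s+s'+s^2s'$. For a root covered by three maximal elements, the left side is $3s+s^3$ and the right side is $3s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Series-parallel posets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:sp}

In Section~\ref{sec:sp-legs} we extract two statements about leg lengths from Theorem~\ref{thm:identity}. We prove the classification in Section~\ref{sec:sp-class} and deduce positivity in Section~\ref{sec:sp-positive}.

\subsection{Matching the legs}
\label{sec:sp-legs}

Both statements come from the lowest powers of $z$ in \eqref{e:identity}. Write $t_c$ for $t_C$ when $C$ is the chain with $c$ elements, so that $t_c$ has lowest term $q_cz^c$. For a multiset $\cC$ of size $m$, we may rewrite \eqref{e:EO} as
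\begin{equation}
  E(\cC)=2^{m-1}\prod_{C\in\cC}\big(1-\tfrac12t_C\big)+\frac12\prod_{C\in\cC}t_C .
  \label{e:E-expand}
\end{equation}
Suppose that $\cC$ consists of two chains, with $a$ and $b$ elements, and $m-2$ further trees. If $a+b>w$ and each of the further trees has more than $w$ elements, then \eqref{e:t} and \eqref{e:E-expand} give
\begin{equation}
  E(\cC)\equiv 2^{m-1}-2^{m-2}(t_a+t_b) \pmod{z^{w+1}} .
  \label{e:E-linear}
\end{equation}

\begin{lemma}
  A rooted tree with at least one limb, all of whose limbs are doubled hooks, is not symmetric.
  \label{lem:no-legs}
\end{lemma}

\begin{proof}
  Let the limbs be $C_i=B_{e_i}(a_i,b_i)$ for $1\leq i\leq k$, and let $w$ be the smallest of all their leg lengths. Let $m_i\in\{0,1,2\}$ be the number of entries of $(a_i,b_i)$ equal to $w$.

  We compute modulo $z^{w+1}$. Every $C_i$ has more than $w$ elements, so $s_{C_i}\equiv1$, and the left side of \eqref{e:identity} is the constant $2^{k-1}$. Equation \eqref{e:E-linear} applies to each $\Limb(C_i)$, with $m=e_i+2$. So the coefficient of $z^w$ on the right side is
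  \[ -q_w\sum_{i=1}^k2^{e_i}m_i\neq0 . \]
  Thus \eqref{e:identity} fails.
\end{proof}

\begin{lemma}
  Let $1\leq a\leq b$ and $e\geq0$. Let $T$ be a rooted tree whose limbs are two chains, with $a$ and $b$ elements, and doubled hooks $T_j=B_j(a_j,b_j)$ for $0\leq j<e$. If $T$ is symmetric, then $(a_j,b_j)=(a,b)$ for all $j$, and so $T=B_e(a,b)$.
  \label{lem:legs}
\end{lemma}

\begin{proof}
  Let $\cC_j$ consist of the two chains together with $T_0,\ldots,T_{j-1}$. Expand the left side of \eqref{e:identity} by \eqref{e:telescope}, adding first the two chains and then $T_0,T_1,\ldots$ in order. Each of the two chains $C$ contributes $s_C$ to both sides. Cancelling these terms leaves
  \begin{equation}
    \sum_{j=0}^{e-1}s_{T_j}\big(E(\Limb(T_j))-E(\cC_j)\big)=0 .
    \label{e:difference}
  \end{equation}

  Suppose that some pair $(a_j,b_j)$ differs from $(a,b)$. Let $w$ be the smallest integer whose multiplicity in some $(a_j,b_j)$ differs from its multiplicity $\mu$ in $(a,b)$. Write $\mu+\delta_j$ for the multiplicity of $w$ in $(a_j,b_j)$. The $\delta_j$ are not all zero.

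  Integers smaller than $w$ occur equally often in all of the pairs, including $(a,b)$. If one pair had both entries smaller than $w$, then all the pairs would be equal. Hence $b\geq w$ and $b_j\geq w$ for all $j$. It follows that $a+b>w$ and $a_j+b_j>w$, and that every doubled hook with leg lengths $(a_j,b_j)$ has more than $w$ elements.

  Therefore $s_{T_j}\equiv1$ modulo $z^{w+1}$, and \eqref{e:E-linear} applies to both $\Limb(T_j)$ and $\cC_j$, with $m=j+2$. It gives
  \[ E(\Limb(T_j))-E(\cC_j)\equiv-2^j\big(t_{a_j}+t_{b_j}-t_a-t_b\big)\equiv-2^j\delta_j\,q_wz^w \pmod{z^{w+1}}, \]
  because the terms $t_c$ with $c<w$ cancel and those with $c>w$ vanish. By \eqref{e:difference},
  \[ \sum_{j=0}^{e-1}2^j\delta_j=0 . \]
  If $\mu=0$, then all $\delta_j\geq0$, and if $\mu=2$, then all $\delta_j\leq0$, so the sum is nonzero. If $\mu=1$, then all $\delta_j\in\{-1,0,1\}$, and the last nonzero term exceeds the sum of the others in absolute value. Each case gives a contradiction.
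\end{proof}

\subsection{The classification}
\label{sec:sp-class}

A poset is \emph{series-parallel} if it can be built from single elements by disjoint unions and ordinal sums. For example, forks and rooted trees are series-parallel. The components of a series-parallel poset are series-parallel, and a connected one with at least two elements is an ordinal sum of two smaller ones.

\begin{theorem}
  A naturally labeled series-parallel poset is symmetric if and only if each of its components is a chain, a fork, or a doubled hook $B_e(a,b)$ with $1\leq a\leq b$ and $e\geq0$.
  \label{thm:classification}
\end{theorem}

\begin{proof}
  The listed posets are symmetric by Corollaries~\ref{cor:seeds} and~\ref{cor:hooks}. For the converse, Proposition~\ref{prop:factors} lets us assume that the symmetric poset $P$ is connected. We use induction on $|P|$. A single element is a chain, so we may write $P=R\oplus S$ with $R$ and $S$ nonempty and series-parallel. If $|R|\geq2$, then $P$ is a chain or a fork by Proposition~\ref{prop:sums}.

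  Suppose that $R$ is a single element $r$, and let $C_1,\ldots,C_k$ be the components of $S$. They are symmetric by Lemma~\ref{lem:cone}(i), so by induction each is a chain, a fork, or a doubled hook. In particular, each $\ell(C_i)$ is a power of two, and it equals $1$ exactly when $C_i$ is a chain or a fork. If $\varphi$ of the components are forks, then $r$ is covered by $k+\varphi$ elements. Lemma~\ref{lem:cone}(ii) gives
  \[ \ell(C_1)+\cdots+\ell(C_k)=2^{k+\varphi-1} . \]

  By Lemma~\ref{lem:no-legs}, the components are not all doubled hooks, so we may assume that $\ell(C_1)=1$. Then the $k-1$ powers of two $\ell(C_2),\ldots,\ell(C_k)$ add to $2^{k+\varphi-1}-1$, whose binary expansion has $k+\varphi-1$ terms. Any sum of powers of two reduces to the binary expansion by repeatedly merging equal terms. So it has at least as many terms as the binary expansion, with equality only if it is that expansion. Therefore $\varphi=0$, and the numbers $\ell(C_2),\ldots,\ell(C_k)$ are $1,2,4,\ldots,2^{k-2}$ in some order.

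  If $k=1$, then $P$ is a chain. If $k\geq2$, then $P$ is a rooted tree whose limbs are two chains and, for each $0\leq j<k-2$, one doubled hook with $2^{j+1}$ maximal elements. That doubled hook has the form $B_j(a_j,b_j)$. By Lemma~\ref{lem:legs}, $P$ is a doubled hook.
\end{proof}

For example, there are five connected symmetric posets with six elements in this class: the chain, the fork, the hooks $B(1,4)$ and $B(2,3)$, and $B_1(1,1)$.

\subsection{Positivity}
\label{sec:sp-positive}

We can now prove Conjecture~\ref{conj:stembridge} for this class.

\begin{corollary}
  If a naturally labeled series-parallel poset $P$ is symmetric, then $\Delta(P)$ is a positive multiple of a product of skew Schur $Q$-functions. In particular, $\Delta(P)$ is $Q$-positive.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:classification} and Corollaries~\ref{cor:seeds} and~\ref{cor:hooks}, each component has enumerator $q_n$, or $2q_n$, or a positive multiple of a power of $\Delta(B(a,b))$. The last function is a skew Schur $Q$-function by the proof of Corollary~\ref{cor:seeds}. Now apply Theorem~\ref{thm:known}(iii).
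\end{proof}

The series-parallel hypothesis cannot be removed from Theorem~\ref{thm:classification}. Doubling a fork at one of its two minimal elements gives a connected naturally labeled poset that is symmetric by Theorem~\ref{thm:double}. It has three minimal elements, so it is not on the list. We do not know whether every connected symmetric poset with a natural labeling arises from a chain, a fork, or a hook by repeated doubling at minimal elements. If so, then Theorem~\ref{thm:double} would give Conjecture~\ref{conj:stembridge} for all natural labelings.

\begin{thebibliography}{BvW09}

\bibitem[BvW09]{BvW09}
Farzin Barekat and Stephanie van Willigenburg, \emph{Composition of transpositions and equality of ribbon Schur $Q$-functions}, Electron. J. Combin. \textbf{16} (2009), Research Paper 110.

\bibitem[HT17]{HT17}
Takahiro Hasebe and Shuhei Tsujie, \emph{Order quasisymmetric functions distinguish rooted trees}, J. Algebraic Combin. \textbf{46} (2017), 499--515.

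\bibitem[LW21]{LW21}
Ricky Ini Liu and Michael Weselcouch, \emph{$P$-partitions and quasisymmetric power sums}, Int. Math. Res. Not. IMRN (2021).

\bibitem[MR95]{MR95}
Claudia Malvenuto and Christophe Reutenauer, \emph{Duality between quasi-symmetric functions and the Solomon descent algebra}, J. Algebra \textbf{177} (1995), 967--982.

\bibitem[MW14]{MW14}
Peter R.~W. McNamara and Ryan E. Ward, \emph{Equality of $P$-partition generating functions}, Ann. Comb. \textbf{18} (2014), 489--514.

\bibitem[Sta72]{Sta72}
Richard P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc., no.~119, 1972.

\bibitem[Ste89]{Ste89}
John R. Stembridge, \emph{Shifted tableaux and the projective representations of symmetric groups}, Adv. Math. \textbf{74} (1989), 87--134.

\bibitem[Ste97]{Ste97}
John R. Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

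\end{thebibliography}

\end{document}
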